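\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\PP}{\mathscr{P}^2}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of Donkin's theorem on signed Young modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Donkin's theorem, which labels the signed Young modules of the symmetric group and determines their vertices. The only tools needed from representation theory are Krull--Schmidt theory and Higman's criterion. We then obtain a product formula for signed $p$-Kostka numbers, and read off from it the reduction theorems of Giannelli, Lim, O'Donovan and Wildon. We finish with a short proof of their classification of the indecomposable signed Young permutation modules.
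\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a field $F$ of characteristic $p$. Given compositions $\alpha$ and $\beta$ with $|\alpha|+|\beta|=n$, the \emph{signed Young permutation module} $M(\alpha|\beta)$ for the symmetric group $\sym{n}$ is
\[ M(\alpha|\beta)=\Ind_{\sym{\alpha}\times\sym{\beta}}^{\sym{n}}(F\boxtimes\sgn). \]
Its indecomposable summands are called \emph{signed Young modules}. We write $[M:Y]$ for the multiplicity of an indecomposable module $Y$ as a summand of $M$.

Let $\PP(n)$ consist of those $(\alpha|\beta)$ in which $\alpha$ and $\beta$ are partitions. It carries the dominance order $\unrhd$, recalled in Section~\ref{S:words}. Each partition has a unique \emph{$p$-adic expansion} $\lambda=\sum_{i\ge0}p^i\lambda(i)$ into $p$-restricted partitions: the number $\lambda(i)_k-\lambda(i)_{k+1}$ is the $i$th base $p$ digit of $\lambda_k-\lambda_{k+1}$. For $(\lambda|p\mu)\in\PP(n)$, put
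\[ n_i=|\lambda(i)|+|\mu(i-1)|, \qquad\text{where } \mu(-1)=\varnothing. \]
Our main purpose is to give an elementary proof of the following theorem.

\begin{thm}[Donkin \cite{Donkin}]\label{T:Donkin}
There are pairwise non-isomorphic indecomposable $F\sym{n}$-modules $Y(\lambda|p\mu)$, one for each $(\lambda|p\mu)\in\PP(n)$, such that:
\begin{enumerate}
\item[(i)] for $(\alpha|\beta)\in\PP(n)$, every indecomposable summand of $M(\alpha|\beta)$ is isomorphic to some $Y(\lambda|p\mu)$ with $(\lambda|p\mu)\unrhd(\alpha|\beta)$;
\item[(ii)] $[M(\lambda|p\mu):Y(\lambda|p\mu)]=1$;
\item[(iii)] if $\rho$ is the partition of $n$ with $n_i$ parts equal to $p^i$ for each $i$, then a Sylow $p$-subgroup of $\sym{\rho}$ is a vertex of $Y(\lambda|p\mu)$.
\end{enumerate}
\end{thm}

Giannelli, Lim, O'Donovan and Wildon \cite{GLOW} reproved Theorem~\ref{T:Donkin} and went on to establish three further theorems, which we prove here as well. The first two concern the \emph{signed $p$-Kostka numbers} $[M(\alpha|\beta):Y(\lambda|p\mu)]$. Pairs of compositions are added and scaled part by part.

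\begin{thm}[{\cite[Theorem 1.2]{GLOW}}]\label{T:scale}
If $\nu=(\alpha|\beta)$ and $\omega=(\lambda|p\mu)$ lie in $\PP(n)$, then
\[ [M(p\nu):Y(p\omega)]\le[M(\nu):Y(\omega)]. \]
Equality holds provided that $\delta_0=\varnothing$ whenever $\alpha=\sum_ip^i\gamma_i$ and $\beta=\sum_ip^i\delta_i$ for compositions satisfying $|\gamma_i|+|\delta_i|=n_i$ for all $i$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{GLOW}}]\label{T:add}
Let $\omega=(\lambda|p\mu)\in\PP(n)$ and $\tilde\omega=(\tilde\lambda|p\tilde\mu)\in\PP(m)$, and let $\nu$ and $\tilde\nu$ be pairs of compositions of total sizes $n$ and $m$. Suppose that $k\ge1$ and that $\lambda(i)=\mu(i-1)=\varnothing$ for all $i\ge k$. Then
\[ [M(\nu+p^k\tilde\nu):Y(\omega+p^k\tilde\omega)]\ge[M(\nu):Y(\omega)]\,[M(p\tilde\nu):Y(p\tilde\omega)], \]
with equality if the largest part of $\nu$ is less than $p^k$.
\end{thm}

The third says when a signed Young permutation module is itself a signed Young module.

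\begin{thm}[{\cite[Theorem 1.4]{GLOW}}]\label{T:indec}
Let $n\ge1$ and $\nu\in\PP(n)$. Then $M(\nu)$ is indecomposable exactly in the following cases:
\begin{enumerate}
\item[(i)] $\nu$ is $((n)|\varnothing)$ or $(\varnothing|(n))$;
\item[(ii)] $p$ divides $n$, and $\nu$ is $((n-1,1)|\varnothing)$, $(\varnothing|(n-1,1))$, or $((a)|(b))$ with $a,b\ge1$.
\end{enumerate}
The endomorphism algebra of $M(\nu)$ is $F$ in case \emph{(i)} and $F[x]/\langle x^2\rangle$ in case \emph{(ii)}.
\end{thm}

The unsigned versions of Theorems~\ref{T:scale} and~\ref{T:indec} are due to Gill \cite{Gill}.

\subsection*{Schur superalgebras}
The unsigned case of Theorem~\ref{T:Donkin} goes back to James \cite{JamesYoung}, Klyachko \cite{Klyachko} and Grabmeier \cite{Grabmeier}. Donkin's proof of the general case uses the simple modules of the Schur superalgebra and Grabmeier's theory of Young vertices. Brundan and Kujawa \cite[Theorem 5.5]{BK} classified these simple modules again by the highest weight theory of the supergroup $\mathrm{GL}(m|n)$; this gives (i) and (ii). Du, Gu and Wang \cite{DGW} obtained a quantum analogue of the classification using relative norms, defect groups and Brauer homomorphisms.

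\subsection*{The Brou\'e correspondence}
The proof in \cite{GLOW} stays within finite group theory, and is the closest to ours. It extends the approach to Young modules of Erdmann \cite{Erdmann} and Erdmann and Schroll \cite{ES}, of which O'Donovan \cite{ODonovan} has given a streamlined account. One finds the possible vertices and their normalizers, computes the Brauer quotients of $M(\alpha|\beta)$, identifies their projective summands as modules for wreath products, and applies the Brou\'e correspondence. The projective signed Young modules are then handled separately, by induction and counting.

\subsection*{The present proof}
We study instead a single linear form $\varphi$ on the endomorphism algebra of $M(\lambda|p\mu)$, defined by a signed column sum. It turns out to be an algebra homomorphism, and so it singles out a summand of multiplicity one. Evaluating $\varphi$ on relative traces gives the vertex of this summand. All labels are treated at once, with no induction on $n$. We need neither the Brou\'e nor the Green correspondence, no supergroups or wreath products, and no facts about Specht modules, simple modules or decomposition numbers.

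Several ingredients are adapted from classical sources. The maps $\xi_{v,w}$ below form the usual basis of the Schur superalgebra; they are written as relative norms in \cite{DGW}. Proposition~\ref{P:triangular} is a signed form of the triangular factorization of the Schur algebra found by Green \cite{Green} and by Beilinson, Lusztig and MacPherson \cite{BLM}. Proposition~\ref{P:dominance} adapts James' column argument \cite[Lemma 4.6]{James}, as does \cite{GLOW} in the projective case. Lemma~\ref{L:reverse} uses a transposed version of James' reversed tableau \cite[Lemma 10.4]{James}. Our counts of orbits modulo $p$ are the elementary idea behind the Brauer construction, and our tiled words are among the fixed tabloids considered in \cite{GLOW}.

\subsection*{Outline}
Section~\ref{S:prelim} fixes notation. In Section~\ref{S:endo} we bound what is left of the endomorphism algebra of $M(\alpha|\beta)$ once maps through more dominant modules are discarded. In Section~\ref{S:Young} we define $\varphi$ and complete the proof of Theorem~\ref{T:Donkin}. Theorems~\ref{T:scale} and~\ref{T:add} are proved in Section~\ref{S:Kostka}, and Theorem~\ref{T:indec} in Section~\ref{S:indec}.

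\section{Preliminaries}\label{S:prelim}

All modules are finite-dimensional left modules. For background see \cite[\S\S1.4, 3.6, 3.10]{Benson}.

\subsection{Indecomposable summands}
Let $G$ be a finite group. Indecomposable $FG$-modules have local endomorphism algebras, and the Krull--Schmidt Theorem holds. If $Q\le G$ and $f$ is an $FQ$-homomorphism between $FG$-modules, we set $\Tr_Q^G(f)=\sum_{gQ\in G/Q}gfg^{-1}$. Higman's criterion states that an $FG$-module $Y$ is relatively $Q$-projective if and only if the ideal $\Tr_Q^G(\End_QY)$ of $\End_GY$ contains the identity. In particular this always holds when $p\nmid[G:Q]$. A \emph{vertex} of an indecomposable module $Y$ is a minimal subgroup $Q$ with this property.

The following lemma is standard.

\begin{lem}\label{L:summand}
Let $M$ be an $FG$-module and let $\varphi:\End_GM\to F$ be a homomorphism of unital algebras. Then $M$ has an indecomposable summand $Y$ with the following properties.
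\begin{enumerate}
\item[(i)] For each $FG$-module $N$, the multiplicity $[N:Y]$ is the rank of the pairing
\[ \Hom_G(N,M)\times\Hom_G(M,N)\to F,\qquad (f,h)\mapsto\varphi(fh). \]
In particular $[M:Y]=1$.
\item[(ii)] $Y$ is relatively $Q$-projective if and only if $\varphi(\Tr_Q^Gf)\ne0$ for some $f\in\End_QM$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\id_M$ as a sum of orthogonal primitive idempotents. One of them, say $e$, has $\varphi(e)=1$. Put $Y=eM$. We have $\varphi(f)=\varphi(efe)$ for all $f$, and an element of the local algebra $e(\End_GM)e=\End_GY$ is a unit exactly when $\varphi$ is non-zero on it. Since $e\Tr_Q^G(f)e=\Tr_Q^G(efe)$, part (ii) follows from Higman's criterion.

Both numbers in (i) are additive in $N$, so we may take $N$ indecomposable. If $\varphi(fh)\ne0$, then $efhe$ is an automorphism of $Y$ factoring through $N$, and so $N\cong Y$. When $N$ is $Y$ (or $M$), we may regard $f$ and $h$ as endomorphisms of $M$. The pairing is then $\varphi(f)\varphi(h)$, which has rank one.
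\end{proof}

\subsection{Young subgroups}
We need two facts about indices. The first holds because $p$ divides $\binom{p^i}{j}$ for $0<j<p^i$, and the second by Legendre's formula for the power of $p$ in $m!$.
\begin{enumerate}
\item[(A)] A proper Young subgroup of $\sym{p^i}$ has index divisible by $p$.
\item[(B)] If $m=\sum_ia_ip^i$ with $0\le a_i<p$, then $\prod_i(\sym{p^i})^{a_i}$ has index prime to $p$ in $\sym{m}$.
\end{enumerate}

\subsection{Words and weights}\label{S:words}
From now on $G=\sym{n}$, acting on a set $X$ of size $n$. Fix $d\ge n$. The \emph{letters} are the integers $1,\dots,2d$, and those of the form $\bar k=d+k$ with $k\ge1$ are \emph{barred}. A \emph{word} is a function $v$ from $X$ to the letters. Its \emph{weight} is the sequence $(\alpha_1,\dots,\alpha_d\,|\,\beta_1,\dots,\beta_d)$, where $\alpha_k$ and $\beta_k$ count the occurrences of $k$ and $\bar k$. We regard elements of $\PP(n)$ as weights by padding with zeros.

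For weights $\omega$ and $\nu$, we write $\omega\unrhd\nu$ if each of the $2d$ initial partial sums of $\omega$ is at least the corresponding sum for $\nu$. If $v\le w$ pointwise, then the weight of $v$ dominates the weight of $w$, and does so strictly unless $v=w$.

The group $G$ permutes the words of weight $\nu$ transitively, by $gv=v\circ g^{-1}$. For $g$ in the stabilizer $G_v$, let $\theta_v(g)$ be the sign of $g$ on the positions where $v$ is barred. Then $M(\nu)\cong\Ind_{G_v}^G\theta_v$. Choosing coset representatives gives $M(\nu)$ a basis of vectors $[v]$, indexed by the words of weight $\nu$, such that
\[ g[v]=\pm[gv]\quad(g\in G),\qquad g[v]=\theta_v(g)[v]\quad(g\in G_v). \]
The bilinear form $\langle\ ,\ \rangle$ making this basis orthonormal is $G$-invariant. Hence the transpose $f^\top$ of an $FG$-homomorphism $f$ between such modules is again an $FG$-homomorphism.

\section{The endomorphisms of signed Young permutation modules}\label{S:endo}

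The \emph{letter pairs} of a pair of words $(v,w)$ are the pairs $(v(x),w(x))$ for $x\in X$, counted with multiplicity. They determine the $G$-orbit of $(v,w)$, and we write $\sim$ for membership of the same orbit. Call $(v,w)$ \emph{admissible} if no letter pair with exactly one barred letter is repeated. Equivalently, $\theta_v$ and $\theta_w$ agree on $G_v\cap G_w$.

For $a\in M(\nu)$ and a word $w$, let $E_{a,w}$ be the linear map $\langle\,\cdot\,,[w]\rangle\,a$. If $(v,w)$ is admissible, put
\[ \xi_{v,w}=\Tr_{G_v\cap G_w}^G(E_{[v],w}). \]
The matrix of $\xi_{v,w}$ has entries $\pm1$ on the orbit of $(v,w)$ and $0$ elsewhere, and $\xi_{v,v}=\id$. In the matrix of any $FG$-homomorphism, the $(v,w)$-entry determines all entries in its orbit, and it equals its own negative if $(v,w)$ is not admissible. So the maps $\xi_{v,w}$, one for each admissible orbit with $v$ of weight $\nu$ and $w$ of weight $\omega$, form a basis of $\Hom_G(M(\omega),M(\nu))$.

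Let $J_\omega$ be the ideal of $\End_GM(\omega)$ spanned by the endomorphisms that factor through some $M(\nu)$ with $\nu\rhd\omega$.

\begin{prop}\label{P:triangular}
For every weight $\omega$ we have $\End_GM(\omega)=F\,\id+J_\omega$.
\end{prop}

\begin{proof}
Let $v\wedge w$ denote the pointwise minimum of two words, and let $\|v\|$ be the sum of the letters of $v$. For admissible $(v,w)$, with both words of weight $\omega$, we show that $\xi_{v,w}\in F\,\id+J_\omega$ by downward induction on $\|v\wedge w\|$. We may assume that $v\ne w$. Then the weight of $z=v\wedge w$ strictly dominates $\omega$. Observe that
\begin{itemize}
\item[($*$)] the letter pairs of $(v,z)$ with unequal letters are the letter pairs $(j,k)$ of $(v,w)$ with $j>k$, and those of $(z,w)$ are the ones with $j<k$.
\end{itemize}
Hence $(v,z)$ and $(z,w)$ are admissible, and we may form $\xi_{v,z}\xi_{z,w}\in J_\omega$.

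The $(v',w')$-entry of this product is a sum of signs, one for each word $z'$ such that $(v',z')\sim(v,z)$ and $(z',w')\sim(z,w)$. Any such word satisfies $z'\le v'\wedge w'$ and $\|z'\|=\|z\|$. So either $\|v'\wedge w'\|>\|z\|$ or $z'=v'\wedge w'$. In the second case ($*$) also applies to $v'$, $w'$, $z'$, and shows that $(v',w')$ and $(v,w)$ have the same letter pairs with unequal letters. As $v'$ and $v$ have the same weight, the remaining letter pairs agree too, and so $(v',w')\sim(v,w)$. The only word contributing to the $(v,w)$-entry is $z'=z$. Therefore $\xi_{v,z}\xi_{z,w}$ is $\pm\xi_{v,w}$ plus a linear combination of maps $\xi_{v',w'}$ with $\|v'\wedge w'\|>\|z\|$. The result follows by induction.
\end{proof}

\begin{lem}\label{L:labels}
If $J_\omega\ne\End_GM(\omega)$, then $\omega=(\lambda|p\mu)$ for some partitions $\lambda$ and $\mu$.
\end{lem}

\begin{proof}
Let $\omega=(\alpha|\beta)$. If $\alpha$ or $\beta$ is not a partition, then sorting them gives $\nu\rhd\omega$ with $M(\nu)\cong M(\omega)$, and so $\id\in J_\omega$.

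Suppose that $p\nmid\beta_j$. In a word $v$ of weight $\omega$, change one occurrence of $\bar j$ to an unbarred letter not occurring in $v$; there is one because $d\ge n$. The new word $w$ has weight $\nu\rhd\omega$. Moreover $G_w$ has index $\beta_j$ in $G_v$, and $\theta_w$ is the restriction of $\theta_v$. So $\theta_v$ is a summand of $\Ind_{G_w}^{G_v}\theta_w$. Inducing to $G$ shows that $M(\omega)$ is a summand of $M(\nu)$, and again $\id\in J_\omega$.
\end{proof}

\section{Signed Young modules}\label{S:Young}

Fix $\omega=(\lambda|p\mu)\in\PP(n)$, and take $X$ to be the disjoint union of the Young diagrams of $\lambda$ and $p\mu$. Let $u$ be the word of weight $\omega$ with $k$ throughout row $k$ of $\lambda$ and $\bar k$ throughout row $k$ of $p\mu$. Put $\theta=\theta_u$.

\subsection{Strips and bricks}
In each of the two diagrams, and for each $k$, write the number of columns of height $k$ in base $p$ as $\sum_ia_ip^i$. Group these columns into \emph{strips}, of which $a_i$ have width $p^i$. The rows of a strip are called \emph{bricks}.

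If we keep only the bricks of length $p^i$ and shrink each to a box, the two diagrams become those of $\lambda(i)$ and $\mu(i-1)$. So the Young subgroup $B\le G_u$ whose orbits are the bricks is conjugate to the group $\sym{\rho}$ in Theorem~\ref{T:Donkin}. Every brick has odd length, and every brick of $p\mu$ has length greater than $1$.

A permutation of $X$ is \emph{rigid} if it maps each brick onto a brick of the same diagram, preserving the order of the boxes. Let $C$ be the group of rigid permutations that preserve every strip. Let $c_0\in C$ turn every strip upside down, and put $u^*=c_0u$.

\begin{eg}
For $p=3$ and $\omega=((5,4)|(3,3))$ there are four bricks of length $3$ and three of length $1$:
\[
\renewcommand{\arraystretch}{1.2}
u=\begin{array}{|c|c|c|}\hline 111&1&1\\ \hline 222&2&\multicolumn{1}{c}{}\\ \cline{1-2}\end{array}\;\;
\begin{array}{|c|}\hline \bar1\bar1\bar1\\ \hline \bar2\bar2\bar2\\ \hline\end{array}\,,
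\qquad
u^*=\begin{array}{|c|c|c|}\hline 222&2&1\\ \hline 111&1&\multicolumn{1}{c}{}\\ \cline{1-2}\end{array}\;\;
\begin{array}{|c|}\hline \bar2\bar2\bar2\\ \hline \bar1\bar1\bar1\\ \hline\end{array}\,.
\]
\end{eg}

Call $a\in M(\nu)$ a \emph{$\theta$-vector} if $ba=\theta(b)a$ for all $b\in B$. Call a word $v$ \emph{tiled} if $[v]$ is a $\theta$-vector. Explicitly, $v$ is tiled if it is constant on every brick and, on each brick of length greater than $1$, it is barred exactly when $u$ is. Let $\pi$ be the projection of $M(\nu)$ that fixes $[v]$ for tiled $v$ and kills the other basis vectors. Rigid permutations permute the tiled words, and so commute with $\pi$.

\begin{lem}\label{L:tiled}
If $a,a'\in M(\nu)$ are $\theta$-vectors, then $\langle a,a'\rangle=\langle\pi a,\pi a'\rangle$.
\end{lem}

\begin{proof}
The summand in $\langle a,a'\rangle=\sum_v\langle a,[v]\rangle\langle a',[v]\rangle$ is constant on $B$-orbits of words. By (A), every orbit with more than one element has size divisible by $p$. If $v$ is fixed by $B$ but is not tiled, then $b[v]=-\theta(b)[v]$ for some $b\in B$, and so $\langle a,[v]\rangle=0$.
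\end{proof}

\subsection{Definition of signed Young modules}
For $c\in C$, let $\varepsilon(c)$ be the sign of $c$ on the diagram of $\lambda$. Define
\[ \kappa=\sum_{c\in C}\varepsilon(c)c,\qquad \varphi(f)=\bigl\langle f[u],\kappa[u]\bigr\rangle\quad\text{for } f\in\End_GM(\omega). \]
Since $C\cap G_u=1$, we have $\varphi(\id)=1$.

\begin{prop}\label{P:dominance}
Let $h:M(\omega)\to M(\nu)$ and $f:M(\nu)\to M(\omega)$ be $FG$-homomorphisms. If $\varphi(fh)\ne0$, then $\omega\unrhd\nu$.
\end{prop}

\begin{proof}
The vectors $[u]$ and $\kappa[u]$ are $\theta$-vectors, and hence so are $h[u]$ and $f^\top\kappa[u]$. By Lemma~\ref{L:tiled},
\begin{equation}\label{eq:pairing}
\varphi(fh)=\bigl\langle h[u],f^\top\kappa[u]\bigr\rangle=\bigl\langle\pi h[u],\kappa\pi f^\top[u]\bigr\rangle.
\end{equation}
So $\kappa[v]\ne0$ for some tiled word $v$ of weight $\nu$. As $\kappa c=\varepsilon(c)\kappa$ for $c\in C$, we may assume that $v$ is weakly increasing down each strip. Since $v$ is tiled, all its letters in the diagram of $p\mu$ are barred.

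Suppose that two bricks in a strip of $\lambda$ carry the same unbarred letter, or that two bricks in a strip of $p\mu$ carry the same letter. The element $c\in C$ exchanging them is a product of an odd number of transpositions, so in either case $\varepsilon(c)c[v]=-[v]$. This gives $\kappa[v]=-\kappa[v]$, a contradiction. Hence the $k$th brick of a strip carries a letter at least $k$ in $\lambda$, and at least $\bar k$ in $p\mu$. Thus $u\le v$, and so $\omega\unrhd\nu$.
\end{proof}

In particular $\varphi$ vanishes on $J_\omega$. By Proposition~\ref{P:triangular}, it is therefore an algebra homomorphism with kernel $J_\omega$.

\begin{defn}
Let $Y(\omega)$ be the summand of $M(\omega)$ attached to $\varphi$ by Lemma~\ref{L:summand}.
\end{defn}

\subsection{A relative trace}
Since $u$ and $u^*$ are tiled, we may define $\xi=\Tr_B^G(E_{[u^*],u})$.

\begin{lem}\label{L:reverse}
We have $\varphi(\xi)\ne0$.
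\end{lem}

\begin{proof}
In row $j$ of a column of height $k$, the letter pair of $(u^*,u)$ is $(k+1-j,\,j)$, with both letters barred if the column lies in $p\mu$. So $(u^*,u)$ is admissible, and $H=G_{u^*}\cap G_u$ is a product of symmetric groups, one on the set of boxes with each given diagram, row and column height. Each such set is cut into bricks according to the base $p$ expansion of its size. By (B), the index $[H:B]$ is prime to $p$.

Now $\xi=[H:B]\,\xi_{u^*,u}$, and $\varphi(\xi_{u^*,u})$ is a sum of signs, one for each $c\in C$ with $(cu,u)\sim(u^*,u)$. The integer $\sum_{x\in X}(cu)(x)\,u(x)$ depends only on the orbit of $(cu,u)$. By the rearrangement inequality, applied in each column, its minimum over $C$ is attained only at $c=c_0$. So there is just one sign, and $\varphi(\xi)=\pm[H:B]\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Donkin}}
Part (ii) is contained in Lemma~\ref{L:summand}(i). That lemma and Proposition~\ref{P:dominance} also show that $Y(\omega)$ is a summand of $M(\nu)$ only if $\omega\unrhd\nu$. In particular, the modules $Y(\omega)$ are pairwise non-isomorphic.

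Let $N$ be an indecomposable summand of some $M(\nu)$. Choose a weight $\omega$ that is maximal subject to $N$ being a summand of $M(\omega)$, and let $e\in\End_GM(\omega)$ be a projection onto $N$. If $e\in J_\omega$, then $\id_N$ is a sum of maps factoring through modules $M(\eta)$ with $\eta\rhd\omega$. As $\End_GN$ is local, one of these maps is invertible, contrary to the choice of $\omega$. So $e\notin J_\omega$. By Lemma~\ref{L:labels}, $\omega$ has the form $(\lambda|p\mu)$. Then $\varphi(e)\ne0$, and $N\cong Y(\omega)$ by Lemma~\ref{L:summand}(i). This proves (i).

Finally, let $P$ be a Sylow $p$-subgroup of $B$. By Lemmas~\ref{L:summand}(ii) and~\ref{L:reverse}, $Y(\omega)$ is relatively $B$-projective, and hence relatively $P$-projective. Conversely, if $Y(\omega)$ is relatively $Q$-projective, then for some $f\in\End_QM(\omega)$ we have
\[ 0\ne\varphi(\Tr_Q^Gf)=\sum_{gQ\in G/Q}\bigl\langle fg^{-1}[u],\,g^{-1}\kappa[u]\bigr\rangle. \]
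As $[u]$ and $\kappa[u]$ are $\theta$-vectors, the summand is constant on the orbits of $P$ on $G/Q$. So $P$ fixes some coset $gQ$; that is, $g^{-1}Pg\le Q$. Hence $P$ is a vertex of $Y(\omega)$, which proves (iii). \qed

\section{Signed $p$-Kostka numbers}\label{S:Kostka}

\subsection{A product formula}
We keep the notation of Section~\ref{S:Young}. Let $R$ be the group of rigid permutations in $G_u$, and put $\tau=\sum_{g\in R}\theta(g)g$. Both $\tau$ and $\kappa$ are self-adjoint.

\begin{prop}\label{P:rank}
The multiplicity $[M(\nu):Y(\omega)]$ is the rank of $\tau\kappa\tau$ on $\pi M(\nu)$.
\end{prop}

\begin{proof}
For a $\theta$-vector $a\in M(\nu)$, put $h_a=\Tr_B^G(E_{a,u})$. If $v$ is tiled, then the summand in
\[ \bigl\langle h_a[u],[v]\bigr\rangle=\sum_{gB\in G_u/B}\theta(g)\bigl\langle ga,[v]\bigr\rangle \]
is constant on $B$-orbits. The orbit of $gB$ has size $[B:B\cap gBg^{-1}]$. By (A), this is divisible by $p$ unless $g$ permutes the bricks, in which case $gB$ is fixed and contains exactly one element of $R$. Hence $\pi h_a[u]=\tau\pi a$, and \eqref{eq:pairing} gives
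\[ \varphi(h_{a'}^\top h_a)=\langle\pi a,\,\tau\kappa\tau\,\pi a'\rangle. \]
By Lemma~\ref{L:summand}(i), it remains to show that the pairing $\varphi(fh)$ keeps its rank when $h$ and $f^\top$ are restricted to maps of the form $h_a$. Both $h\xi$ and $f^\top\xi$ have this form, with $a=h[u^*]$ and $a=f^\top[u^*]$ respectively. Since $\kappa$ is self-adjoint, $\varphi(\xi^\top)=\varphi(\xi)$. So replacing $(f,h)$ by $(\xi^\top f,h\xi)$ only multiplies $\varphi(fh)$ by the non-zero constant $\varphi(\xi)^2$.
\end{proof}

Take $d$ at least as large as every degree and every number of parts under consideration. For $\xx=(x_1,\dots,x_d)$ and $\yy=(y_1,\dots,y_d)$, define
\[ K_\omega(\xx|\yy)=\sum_{(\alpha|\beta)}[M(\alpha|\beta):Y(\omega)]\,\xx^\alpha\yy^\beta\in\mathbb{Z}[\xx,\yy], \]
where the sum is over all weights. We write $K_\sigma$ for $K_{(\sigma|\varnothing)}$, with $K_\varnothing=1$, and $\xx^q$ for $(x_1^q,\dots,x_d^q)$ when $q$ is an integer. The next result is the signed Klyachko formula of \cite[\S5.2]{GLOW} in product form. It is the counterpart of the Steinberg Tensor Product Theorem.

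\begin{prop}\label{P:product}
For $\omega=(\lambda|p\mu)$ we have
\[ K_\omega(\xx|\yy)=K_{\lambda(0)}(\xx|\yy)\prod_{i\ge1}K_{\lambda(i)}(\xx^{p^i}|0)\,K_{\mu(i-1)}(\yy^{p^i}|0). \]
\end{prop}

\begin{proof}
Shrink every brick to a box. The group $\Sigma$ of rigid permutations becomes the product of the symmetric groups on the diagrams of the $\lambda(i)$ and $\mu(i-1)$. A tiled word $v$ becomes an arbitrary word on $\lambda(0)$ together with, for each $i\ge1$, an unbarred word on $\lambda(i)$ and a barred word on $\mu(i-1)$. The weights $(\gamma_0|\delta_0)$, $(\gamma_i|\varnothing)$, $(\varnothing|\delta_i)$ of these words label the $\Sigma$-orbit of $v$, and $v$ has weight $(\sum_ip^i\gamma_i\,|\,\sum_ip^i\delta_i)$. The orbit spans the module $\Ind_{\Sigma\cap G_v}^\Sigma\theta_v$. Since bricks have odd length, this is the outer tensor product of $M(\gamma_0|\delta_0)$ with the modules $M(\gamma_i|\varnothing)$ and $M(\delta_i|\varnothing)\otimes\sgn$ for $i\ge1$.

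The element $\tau\kappa\tau\in F\Sigma$ is also a tensor product. Its factors are the corresponding elements for the labels $(\lambda(i)|\varnothing)$ and the sign twists of those for the labels $(\mu(i-1)|\varnothing)$. For these labels all bricks have length $1$, so $\pi$ is the identity. By Proposition~\ref{P:rank}, the rank of $\tau\kappa\tau$ on the span of the orbit is therefore
\[ [M(\gamma_0|\delta_0):Y(\lambda(0)|\varnothing)]\prod_{i\ge1}[M(\gamma_i|\varnothing):Y(\lambda(i)|\varnothing)]\,[M(\delta_i|\varnothing):Y(\mu(i-1)|\varnothing)]. \]
Now sum over the orbits and apply Proposition~\ref{P:rank} to $\omega$.
\end{proof}

\subsection{Reduction theorems}
Let $L_\omega(\xx|\yy)$ be the product in Proposition~\ref{P:product} with its first factor replaced by $K_{\lambda(0)}(\xx|0)$. Multiplication by $p$ shifts $p$-adic expansions by one place, so
\begin{equation}\label{eq:shift}
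K_{p\omega}(\xx|\yy)=L_\omega(\xx^p|\yy^p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:scale}]
By \eqref{eq:shift}, the difference $[M(\nu):Y(\omega)]-[M(p\nu):Y(p\omega)]$ is the coefficient of $\xx^\alpha\yy^\beta$ in $K_\omega-L_\omega$. This polynomial has non-negative coefficients. Each contribution to the coefficient of $\xx^\alpha\yy^\beta$ comes from expressions $\alpha=\sum_ip^i\gamma_i$ and $\beta=\sum_ip^i\delta_i$ with $|\gamma_i|+|\delta_i|=n_i$ and $\delta_0\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:add}]
The $p$-adic expansions of $\omega$ and $p^k\tilde\omega$ involve disjoint sets of powers of $p$. So Proposition~\ref{P:product} gives
\[ K_{\omega+p^k\tilde\omega}(\xx|\yy)=K_\omega(\xx|\yy)\,L_{\tilde\omega}(\xx^{p^k}|\yy^{p^k}). \]
Comparing coefficients and using \eqref{eq:shift}, we get
\[ [M(\nu+p^k\tilde\nu):Y(\omega+p^k\tilde\omega)]=\sum[M(\eta):Y(\omega)]\,[M(p\tilde\eta):Y(p\tilde\omega)], \]
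summed over the weights $\eta$ and $\tilde\eta$ of sizes $n$ and $m$ with $\eta+p^k\tilde\eta=\nu+p^k\tilde\nu$. The term with $\eta=\nu$ gives the inequality. If every part of $\nu$ is less than $p^k$, then $\eta\equiv\nu\pmod{p^k}$ forces $\eta\ge\nu$ part by part. Then $\eta=\nu$, since the sizes agree, and there is no other term.
\end{proof}

\begin{rem}
In \cite{GLOW} the condition for equality is written using the first parts of the two compositions in $\nu$. When these are not partitions, the largest parts must be used instead. For example, take $p=3$, $k=1$, $\omega=((3,1)|\varnothing)$, $\tilde\omega=((1)|\varnothing)$, $\nu=((1,3)|\varnothing)$ and $\tilde\nu=((0,0,1)|\varnothing)$. Then $\eta=((1,0,3)|\varnothing)$ contributes a second non-zero term to the sum above.
\end{rem}

\section{Indecomposable signed Young permutation modules}\label{S:indec}

Tensoring $M(\alpha|\beta)$ with $\sgn$ exchanges $\alpha$ and $\beta$. Also, a part equal to $1$ may be moved between $\alpha$ and $\beta$ without changing the module. In this section only, we use two facts from ordinary character theory. First, for $a\ge b$, the permutation character of $\sym{n}$ on the cosets of $\sym{(a,b)}$ is $\sum_{j=0}^b\chi^{(n-j,j)}$. Second, the sum of all transpositions acts on the representation with character $\chi^\sigma$ as the sum of the contents of the boxes of $\sigma$.

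\begin{proof}[Proof of Theorem~\ref{T:indec}]
If $\nu$ has only one part, then $M(\nu)$ is one-dimensional.

Let $\nu=((a)|(b))$ with $a,b\ge1$. There are two admissible orbits of pairs of words of this weight, according as the letter pair $(1,\bar1)$ occurs once or not at all. So $\End_GM(\nu)$ is two-dimensional. Identify $M(\nu)$ with $\bigwedge^bF^n$, where $G$ permutes the basis $e_1,\dots,e_n$. On the exterior algebra, let $s$ be left multiplication by $e_1+\dots+e_n$, and let $\partial$ be the antiderivation with $\partial e_j=1$ for all $j$. These maps commute with $G$, and satisfy $s^2=0$ and $s\partial+\partial s=n$. So $z=s\partial$ satisfies $z^2=nz$. It is not a scalar on $\bigwedge^bF^n$, because $z(e_1\wedge\dots\wedge e_b)$ involves $e_n\wedge e_2\wedge\dots\wedge e_b$. Hence $\End_GM(\nu)\cong F[x]/\langle x^2-nx\rangle$, which is local exactly when $p\mid n$. This also settles $((n-1,1)|\varnothing)$ and $(\varnothing|(n-1,1))$.

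Let $\nu=((a,b)|\varnothing)$ with $a\ge b\ge2$. On the integral permutation module, the sum of all transpositions has among its eigenvalues $\binom n2$, $\binom n2-n$ and $\binom n2-2n+2$. As $p$ is odd, these are not all congruent modulo $p$. So this central element has at least two eigenvalues on $M(\nu)$, which is therefore decomposable. The same then holds for $M(\varnothing|(a,b))$.

Finally, suppose that $M(\nu)$ is indecomposable and that $\nu$ has at least three parts. By transitivity of induction, any two of the parts define an indecomposable signed Young permutation module. By the cases above, their sum is divisible by $p$, and one of them is $1$ if they lie in the same partition. Among any three parts, two lie in the same partition. So there are three parts $1$, $a$, $b$ such that $p$ divides each of $1+a$, $1+b$ and $a+b$. Then $p$ divides $2$, a contradiction.
\end{proof}

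\end{document}
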